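\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\Mo}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Hp}{\mathcal H^+}
\newcommand{\sph}{\mathbb S^2}
\newcommand{\dd}{\mathfrak d}

\title{Sharp decay and growth for the massless Vlasov equation\\ on extremal Kerr--Newman black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain sharp pointwise late-time rates for massless Vlasov fields on every extremal Kerr--Newman black hole, including extremal Kerr, with no symmetry assumption on the data. If $|a|<M/2$, the energy density generically decays like $\tau^{-2}$ on the event horizon and like $\tau^{-8}$ off it. If $|a|>M/2$, these rates persist near the poles, but in an explicit equatorial band the energy density grows like $\tau$ on the horizon and decays like $\tau^{-2}$ off it. On the boundary of the band it grows like $\tau^{3/4}$ along the horizon. The growth occurs even for data supported far from the black hole. On extremal Reissner--Nordstr\"om we also compute the leading term of every transversal derivative of the energy density along the horizon. The $j$-th derivative has size $\tau^{j-2}$, which corrects the rates proposed by Weissenbacher.
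\end{abstract}

\tableofcontents

\section{Introduction}
Massless fields on an extremal black hole are not damped by a red-shift at the horizon. If the black hole also rotates rapidly, trapped null geodesics accumulate at the horizon, and they do so at the threshold of superradiance. Weissenbacher~\cite{W} analysed the first effect for the massless Vlasov equation on extremal Reissner--Nordstr\"om, and suggested this equation as a model in which to study the second. Here we treat the whole extremal Kerr--Newman family, which joins extremal Reissner--Nordstr\"om to extremal Kerr.

\subsection{Main results}
We set the mass equal to $1$, so that the rotation parameter is $a\in[0,1]$ and the charge is $\pm\sqrt{1-a^2}$. In ingoing coordinates $(v,r,\theta,\varphi)$ put
\[
x=r-1,\qquad \tau=v-x .
\]
The event horizon is $\Hp=\{x=0\}$, and the level sets $\Sigma_\tau$ of $\tau$ are spacelike. For $a=0$, $\tau$ is the coordinate $t^*$ of~\cite{W} up to a constant.

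Let $\mathcal P$ be the bundle of future-directed null vectors over $\{x\ge0,\ \tau\ge 0\}$. A solution of the massless Vlasov equation is a function $f$ on $\mathcal P$ which is constant along the geodesic flow. It is determined by its restriction $f_0$ to $\mathcal P_0=\mathcal P|_{\Sigma_0}$. For $n\ge0$ we consider the moments
\[
\Mo_n(z)=\int_{\mathcal P_z}(p^\tau)^n f\,d\mu .
\]
We call $\Mo_2=T^{\tau\tau}$ the energy density. For $f\geq0$ it controls all components of the energy-momentum tensor in a regular stationary frame.

\subsubsection{Sharp rates on extremal Kerr--Newman}
The rates depend on the latitude through the sign of
\begin{equation}\label{defb}
b(\theta)=\frac{2a\sin\theta}{1+a^2\cos^2\theta}-1 .
\end{equation}
The maximum of $b$ is $2a-1$. On extremal Kerr, $b>0$ exactly when $\sin\theta>\sqrt3-1$. The precise versions of the following statement are Theorems~\ref{polar} and~\ref{equatorial}.

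\begin{thm}[Decay and growth of moments]\label{rough1}
Let $0\le a\le1$ and let $f_0$ be bounded with bounded support. At fixed $(r,\theta)$ and for $\tau\ge1$, $|\Mo_n|$ is at most a constant times the entry in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & b(\theta)<0 & b(\theta)=0 & b(\theta)>0\\ \hline
r=1 & \tau^{-2} & \tau^{n-5/4} & \tau^{n-1}\\
r>1 & \tau^{-2n-4} & (\tau^{-2}) & \tau^{-2}
\end{array}
\]
For an open and dense set of non-negative continuous data, every entry other than the one in parentheses is also a lower bound, up to a constant, at all sufficiently late times.
\end{thm}

\begin{rem}
For $a=0$, \cite{W} gives the sharp rate $\tau^{-2}$ on the horizon and the bound $\tau^{-2n-2}$ off it. Theorem~\ref{rough1} improves the latter to the optimal $\tau^{-2n-4}$ and extends both rates to all $a<\frac12$. That range cannot be enlarged: for $a\ge\frac12$ the energy-momentum tensor itself is generically unbounded along $\Hp$.
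\end{rem}

\begin{rem}
All our estimates concern bounded $r$. We do not determine the sharp rate off the horizon where $b=0$. Where $b\ge0$, our constants off the horizon depend on the distance to it.
\end{rem}

\subsubsection{Transversal derivatives on extremal Reissner--Nordstr\"om}
The next statement is the case $n=2$ of Theorem~\ref{derivs}.

\begin{thm}[Asymptotics of transversal derivatives]\label{rough2}
Let $a=0$ and let $f_0$ be smooth and compactly supported. There is an explicit function $\mathcal A$ on $\sph$, determined by the values of $f_0$ on the generators of $\Hp$, such that for every $j\ge0$
\[
\partial_r^jT^{\tau\tau}\big|_{\Hp}=\Big(-\frac12\Big)^j\frac{(j+5)!}{5!}\,\mathcal A(\omega)\,\tau^{j-2}+o(\tau^{j-2}).
\]
If $f_0\ge0$ does not vanish identically on the generators, then $\mathcal A>0$ everywhere.
\end{thm}

\begin{rem}[Comparison with~\cite{W}]
The first derivative thus decays, the second has a limit, and the higher ones generically grow. In~\cite[Section~1.1.3]{W}, non-decay is stated already for the first derivative, and the rate $\tau^{2j-2}$ is conjectured for the $j$-th. Growth of higher derivatives is listed as unproved in~\cite{AKU}.

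The non-decay theorem of~\cite{W} assumes that $\partial_\tau f$ has no zero on a set $\mathfrak B_\delta\subset\mathcal P_0$ which contains generators of $\Hp$. Since the surface gravity vanishes, the geodesic spray equals $p^\tau\partial_\tau$ at a generator, so every $C^1$ solution has $\partial_\tau f=0$ there. That hypothesis is therefore never satisfied. Theorem~\ref{rough2} confirms polynomial growth of higher derivatives, but with a different exponent.
\end{rem}

\subsection{Comparison with the wave equation}
Aretakis~\cite{Ar} showed that conservation laws on extremal horizons lead to growth of transversal derivatives of waves. Theorem~\ref{rough2} is of this kind, with the values of $f$ on the generators as the conserved charges.

On extremal Kerr, a stronger non-axisymmetric instability was predicted by Casals--Gralla--Zimmerman~\cite{CGZ}. Gajic~\cite{Ga} proved it for fixed azimuthal modes under a qualitative integrability assumption. Such modes decay like $\tau^{-1}$ off the horizon, while their transversal derivative on the horizon grows like $\tau^{1/2}$ along a sequence of times. The squares of these rates are our rates for $T^{\tau\tau}$ where $b>0$. The Vlasov equation describes the complementary high-frequency regime, and our result is unconditional.

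Fang--Giorgi--Wan~\cite{FGW} proved decay of waves without symmetry on extremal Kerr--Newman for $a\ll1$. They raise the question of how the asymptotics vary along the extremal family. Theorem~\ref{rough1} answers this question, at the level of rates, for Vlasov fields.

\subsection{Overview of the proofs}
As in~\cite{W}, we follow the null geodesics through a late point back to $\Sigma_0$ and classify them by an almost-trapping estimate. The main parameter is the energy $\eps$ with respect to the horizon Killing field, normalised by Carter's constant. Our estimate is uniform as trapped orbits approach the horizon. It shows that trapping is negligible when $|\eps|\gg\tau^{-1}$.

Where $b<0$, geodesics with small $\eps$ cannot pass between the horizon and the far region, and the picture of~\cite{W} persists. Where $b>0$ they can. A geodesic sent in from far away with small $\eps>0$ reaches $\Hp$ after a time of order $\eps^{-1}$, blue-shifted by a factor of order $\eps^{-1}$. A bound on the travel time is then too crude, and the main step is to estimate its \emph{derivative} in $\eps$, uniformly up to the trapped set. The geodesics arriving at time $\tau$ turn out to fill an $\eps$-interval of length $\tau^{-2}$. Integrating $\eps^{-n}\,d\eps/\eps$ over it gives $\tau^{n-1}$.

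For Theorem~\ref{rough2} we rescale the flow near the generators and solve the limiting flow explicitly. On the remaining momenta we use the equation to exchange radial derivatives for Killing derivatives.

\subsection{Related work}
Decay for the massless Vlasov equation was proved by Andersson--Blue--Joudioux~\cite{ABJ} on very slowly rotating Kerr, in integrated form, and by Bigorgne~\cite{Bi}, Velozo Ruiz~\cite{Ve} and Bigorgne--Velozo Ruiz~\cite{BV} on Schwarzschild. The closest work is~\cite{W}. We take from it the strategy just described, but use none of its results.

The underlying features of individual geodesics are known. The threshold $a=\frac12$ for photon orbits appears in~\cite{UM,KO}, and the latitude $\sin\theta=\sqrt3-1$ in~\cite{BH,Hod}. The blue-shift at small $\eps$ is the mechanism of Ba\~nados--Silk--West~\cite{BSW}. The interpretation of horizon instabilities through near-horizon scaling is developed by Gralla--Zimmerman~\cite{GZ}.

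\subsection{Outline}
Section~\ref{secgeom} describes the geodesic flow and Section~\ref{secthms} states the precise theorems. Section~\ref{sectrap} contains the almost-trapping estimate. The three theorems are proved in Sections~\ref{secpolar}--\ref{secder}.

\section{Geometry of the extremal Kerr--Newman solution}\label{secgeom}

\begin{assumption}\label{ass}
The function $f_0$ is bounded, Borel measurable and supported in $\{x\le X,\ p^\tau\le X\}$ for some $X\ge4$. We write $\|f_0\|=\sup|f_0|$.
\end{assumption}

Constants in $\lesssim$ and $O(\cdot)$ may depend on $a,n,X$ and on the fixed parameters of the statement being proved. The symbol $\sim$ means that both $\lesssim$ and $\gtrsim$ hold.

\subsection{The metric and the geodesic flow}
Put $\rho^2=r^2+a^2\cos^2\theta$ and $\rho_+^2=1+a^2\cos^2\theta$. We identify momenta with covectors $p=-E\,dv+\xi\,dr+p_\theta\,d\theta+L\,d\varphi$. The metric is given by
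\begin{gather*}
\rho^2g^{-1}(p,p)=x^2\xi^2-2P\xi+k^2,\\
P=(r^2+a^2)E-aL,\qquad k=|q|,\qquad q=(q_1,q_2)=\Big(p_\theta,\ \frac{L}{\sin\theta}-aE\sin\theta\Big).
\end{gather*}
Here $q$ is a covector on $\sph$ written in an orthonormal frame, so the axis causes no difficulty. The quantities $E,L,k$ are conserved along null geodesics~\cite{Ca}. So is
\[
\eps=(1+a^2)E-aL=-p(K),\qquad K=(1+a^2)\partial_v+a\partial_\varphi .
\]
The Killing field $K$ generates $\Hp$, and $\rho^2g(K,K)=x^2\big(a^2(2+x)^2\sin^2\theta-\rho_+^4\big)$. Just outside the horizon, $K$ is therefore timelike where $b<0$ and spacelike where $b>0$.

With $h=aq_2\sin\theta$ we have
\begin{equation}\label{Ph}
P=\rho^2E-h,\qquad \eps=\rho_+^2E-h,\qquad |h|\le ak .
\end{equation}
Let $\zeta=2P-x^2\xi$. The mass-shell is given by $\xi\zeta=k^2$ with $\xi,\zeta\ge0$, and the generators of $\Hp$ by $x=\zeta=0$. Since $\sqrt{-\det g}=\rho^2\sin\theta$, the fibre measure $\delta(\frac12g^{-1}(p,p))\,d^4p/\sqrt{-\det g}$ is
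\begin{equation}\label{mu}
d\mu=\rho^{-2}\xi^{-1}\,d\xi\,d^2q .
\end{equation}
For $a=0$ this is the measure of~\cite{W}.

We parametrise null geodesics by the flow parameter $\lambda$ of the Hamiltonian $\frac12\rho^2g^{-1}(p,p)$. With $A=r^2+a^2-x^2/2$, Hamilton's equations give
\begin{equation}\label{ham}
\dot x=\tfrac12(x^2\xi-\zeta),\qquad \dot\xi=\xi(2rE-x\xi),\qquad \dot\tau=A\xi+\tfrac12\zeta+h .
\end{equation}
As $A\ge1+a^2$, we have $A\xi+\frac12\zeta\ge\sqrt{2A}\,k\ge2|h|$. Hence, for $x\le X$,
\[
\dot\tau=\rho^2p^\tau\sim|p|:=\xi+\zeta,\qquad |E|+|\eps|+k\lesssim|p| .
\]

\subsection{The rays through a point}
Fix a point $z$ with time $\tau\ge1$ and $x(z)\le X$. From now on $\theta,\rho_+,b$ refer to $z$. Follow a null geodesic from $z$ back to $\Sigma_0$. We use the subscript $1$ for values at $z$ and $0$ for values on $\Sigma_0$.

The set $k=0$ has measure zero, so we normalise $k=1$. Then $\xi=1/\zeta$, and the geodesic is labelled by $\zeta_1>0$ and by the angle $\alpha\in[-\pi,\pi]$ with $q=(\sin\alpha,\cos\alpha)$ at $z$. We call it a \emph{ray} if $x_0\le X$. By~\eqref{Ph}, with $h_1=a\sin\theta\cos\alpha$,
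\begin{equation}\label{EP}
E=\frac{\eps+h_1}{\rho_+^2},\qquad P(x)=\eps+E(2x+x^2)=\kappa(x)\eps+O(x),\qquad \kappa=1+\frac{2x+x^2}{\rho_+^2}.
\end{equation}
In particular $|E|\le1+|\eps|$. Derivatives in $\eps$ are taken at fixed $\theta,\alpha$, so that $\partial_\eps P=\kappa\sim1$.

Extremality makes the radial potential factorise:
\begin{equation}\label{radial}
\dot x^2=R:=P^2-x^2=G\,(G+2x),\qquad G=P-x=\eps+\beta x+Ex^2 .
\end{equation}
The motion takes place in $\{G\geq0\}$. The coefficient $\beta$ and the discriminant $D$ of $G$ are
\begin{align}
\beta&=2E-1=(1+b)\cos\alpha-1+2\eps/\rho_+^2,\label{beta}\\
D&=\beta^2-4E\eps=1-4(1-h_1)E-4a^2\cos^2\theta\,E^2.\label{disc}
\end{align}
We have $\zeta=P+\sqrt R\ge x$ at ingoing points, and $\xi=(P+\sqrt R)/x^2$, $\zeta\le x$ at outgoing points. Together with $P\ge x$ and~\eqref{EP}, this gives for $x\le X$
\begin{equation}\label{sizes}
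P\sim|\eps|+x,\qquad |p|\sim\begin{cases}P+P^{-1}&\text{if }\dot x\le0,\\ P/x^2&\text{if }\dot x\ge0,\end{cases}\qquad P+P^{-1}\lesssim|p|\lesssim P/x^2 .
\end{equation}

\subsection{Moments and the blue-shift factor}
Define the blue-shift factor of a ray, and a finite measure on the set of directions, by
\begin{equation}\label{sigma}
B=\frac{|p_1|}{|p_0|},\qquad d\sigma=\frac{\zeta_1\,d\zeta_1\,d\alpha}{(1+\zeta_1^2)^2}=\frac{\kappa(x_1)\,|d\eps|\,d\alpha}{|p_1|^2\sqrt{R(x_1)}} .
\end{equation}
The last expression holds for each sign of $\dot x_1$ and follows from $2P_1=\zeta_1+x_1^2/\zeta_1$. By~\eqref{mu},
\begin{equation}\label{rep}
\Mo_n(z)=\rho^{-2}\int (p_1^\tau)^n|p_1|^2\Big(\int_0^\infty f_0(z_0,kp_0)\,k^{n+1}dk\Big)d\sigma .
\end{equation}
The inner integral is supported in $k\lesssim|p_0|^{-1}$. Hence
\begin{equation}\label{upper}
|\Mo_n(z)|\lesssim\|f_0\|\int_{\rm rays}B^{n+2}\,d\sigma .
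\end{equation}
The \emph{contribution} of a set of rays is the integral of $B^{n+2}d\sigma$ over it.

\begin{defi}\label{pos}
Let $y\ge0$. The data satisfy $(\mathrm P_y)$ if $f_0\ge0$ and there are $0<c_*<p_*$ such that $f_0\ge c_*$ on
$\{|x-y|\le c_*,\ |\eps|\le c_*p^\tau,\ |p^\tau-p_*|\le c_*\}\subset\mathcal P_0$. We then take $X\ge y+c_*$.
\end{defi}

A continuous $f_0\ge0$ satisfies $(\mathrm P_y)$ as soon as it is positive on one of the compact sets $\{x=y,\ \eps=0,\ p^\tau=p_*\}$. So $(\mathrm P_y)$ is open and dense, in the uniform norm, among non-negative continuous data of bounded support. For $y=0$ these sets consist of generators. Under $(\mathrm P_y)$, \eqref{rep} gives
\begin{equation}\label{lower}
\Mo_n(z)\gtrsim\int_{\{|x_0-y|\le c_*,\ |\eps|\le c_*p_0^\tau\}}B^{n+2}\,d\sigma .
\end{equation}

\subsection{Preliminary estimates}
\begin{lem}\label{sublevel}
Uniformly in $z$, we have $\sigma(\{|D|\le s\})\lesssim s^{1/4}$ for $s>0$.
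\end{lem}
\begin{proof}
At $z$ we have $\rho^2E=\frac12(\zeta_1+x_1^2/\zeta_1)+h_1$, a non-constant function of $\zeta_1$. By~\eqref{disc}, $\zeta_1^2D$ is thus a non-zero polynomial in $\zeta_1$ of degree at most $4$. Its coefficients are continuous on the compact set of parameters $(x_1,\theta,\alpha)$, so their norm is bounded below. By the Remez inequality, the subset of $[0,1]$ on which such a polynomial has modulus at most $s$ has length $O(s^{1/4})$. This treats $\zeta_1\le1$. For $\zeta_1\ge1$, argue in the same way with $\xi_1^2D$ as a polynomial in $\xi_1$.
\end{proof}

We discard the $\sigma$-null set of rays with $\eps=0$ or $D=0$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] A ray stays in $\{x\le X\}$ and has at most one turning point.
\item[(b)] Every ray has $B\lesssim\tau$.
\item[(c)] There is $c_0>0$ such that $x_1+\zeta_1\le c_0/\tau$ implies $x_0+\zeta_0\le2c_0/\tau$ and $B\sim1$.
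\end{enumerate}
\end{lem}
\begin{proof}
(a) At a turning point, $P=x$ and $\ddot x=xG'=x(2rE-1)$. If $x\ge4$ there, then~\eqref{Ph} gives $2rE\ge2(x^2-1)/(r^2+1)>1$. So $x$ has no local maximum beyond $X$. Two turning points would require $G$ to be positive between two roots in $(0,\infty)$, and hence $E<0$. But then $G'<0$ on $[0,\infty)$, a contradiction.

(b) By~\eqref{ham}, $d\xi/d\tau\le C|E|\lesssim|p_0|$. Also $\zeta\le2P\lesssim|\eps|+|E|\lesssim|p_0|$.

(c) While $x+\zeta\le1$ we have $|E|\zeta\le(P+1)\zeta\lesssim x+\zeta$ and $\dot\tau\sim1/\zeta$. So~\eqref{ham} gives $|d\log\zeta/d\tau|\lesssim x+\zeta$ and $|dx/d\tau|\lesssim(x+\zeta)^2$. Thus $(x+\zeta)^{-1}$ has bounded derivative. For small $c_0$ it follows that $x+\zeta\le2c_0/\tau$ along the whole geodesic, and then that $\log\zeta$ changes by $O(1)$.
\end{proof}

\section{The main theorems}\label{secthms}
Throughout, $0\le a\le1$, $n\geq0$, $\tau\ge1$ and Assumption~\ref{ass} holds. We say that an estimate is \emph{attained} on a set if the reverse inequality holds there for all sufficiently large $\tau$, with a positive constant that may depend on $f_0$.

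\begin{thm}[Decay in the polar region]\label{polar}
Let $0<\eta\le1$. On $\{0\le x\le X,\ b\le-\eta\}$,
\begin{equation}\label{polarest}
|\Mo_n|\lesssim\|f_0\|\,\tau^{-2}(1+\tau x)^{-2n-2}.
\end{equation}
Under $(\mathrm P_0)$ the estimate is attained on this set. If $f_0$ vanishes near $x=0$, then $\Mo_n$ decays exponentially on this set.
\end{thm}

For $a<\frac12$ the choice $\eta=1-2a$ covers all latitudes.

\begin{thm}[Growth and decay in the equatorial region]\label{equatorial}
Let $\delta,\eta>0$ and $b_+=\max(b,0)$. At all latitudes,
\begin{align}
|\Mo_n|&\lesssim\|f_0\|\,\tau^{n-1}\big(b_++\tau^{-1/2}\big)^{1/2} &&\text{if }x=0,\label{horest}\\
|\Mo_n|&\lesssim\|f_0\|\,\tau^{-2} &&\text{if }\delta\le x\le X.\label{extest}
\end{align}
If $(\mathrm P_y)$ holds for some $y>0$, then~\eqref{horest} is attained on $\{b\ge0\}$ and~\eqref{extest} is attained on $\{b\ge\eta\}$.
\end{thm}

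\begin{thm}[Transversal derivatives on extremal Reissner--Nordstr\"om]\label{derivs}
Let $a=0$ and let $f_0$ be the restriction to $\mathcal P_0$ of a smooth compactly supported function on the spacetime tangent bundle over $\Sigma_0$. For $\omega\in\sph\subset\mathbb R^3$ put
\[
H_n(\omega)=\int_0^\infty f_0(x=0,\omega,p=s\partial_v)\,s^{n+1}ds,\qquad
\mathcal A_n(\omega)=\int_{\sph}\Big(\frac{1+\omega\cdot\omega'}2\Big)^nH_n(\omega')\,d\omega' .
\]
Let $\partial_r$ be taken at fixed $(\tau,\omega)$. For every integer $j\ge0$, uniformly in $\omega$,
\[
\lim_{\tau\to\infty}\tau^{2-j}\,\partial_r^j\Mo_n\big|_{r=1}=\Big(-\frac12\Big)^j\,\frac{\Gamma(2n+2+j)}{\Gamma(2n+2)}\,\mathcal A_n(\omega).
\]
\end{thm}

By~\eqref{upper} and Lemma~\ref{basic}(b), it suffices to prove all estimates for large $\tau$.

\section{The almost-trapping estimate}\label{sectrap}
We write $m=\min(1,|\eps|)$.

\begin{lem}\label{time}
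There are constants $c_1>0$ and $C_1\ge1$ such that every ray satisfies
\begin{equation}\label{timeest}
\tau\lesssim m^{-1}+m^{-3/4}\log\big(2+|D|^{-1}\big)+\mathfrak s\,x_0^{-1}.
\end{equation}
Here $\mathfrak s=1$ if the ray is initially outgoing with $x_0\le c_1m$, in which case $\eps>0$. Otherwise the last term is absent. Moreover, if $y\ge C_1|\eps|^{1/2}$, the ray spends time $O(y^{-3/2})$ in $\{x\ge y\}$.
\end{lem}
\begin{proof}
The ray has at most two monotone pieces, and on each $d\tau/|dx|\sim|p|/\sqrt{GP}$.

\paragraph{The region $x\le c_1m$.} For small $c_1$, \eqref{EP} shows that $G$ has the sign of $\eps$ here and that $|G|\sim|\eps|$. So the region is visited only if $\eps>0$, and it contains no turning point. By~\eqref{sizes}, an ingoing passage has $d\tau/|dx|\lesssim m^{-2}$ and takes time $O(m^{-1})$. An outgoing passage must begin on $\Sigma_0$. It has $d\tau/dx\sim x^{-2}$ and takes time $O(x_0^{-1})$.

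\paragraph{The region $x\ge c_1m$.} For all $0<x\le X$, \eqref{sizes} gives
\[
d\tau/|dx|\lesssim x^{-2}\sqrt{P/G}\le x^{-2}+x^{-3/2}G^{-1/2}.
\]
The first term contributes $O(m^{-1})$. We estimate the second on dyadic blocks $[\ell,2\ell]$, $\ell\le X$.

Let $F$ be a real polynomial of degree at most two whose coefficients have moduli summing to $1$. Then either $\int_1^2|F|^{-1/2}\lesssim1$, or all three coefficients have modulus $\sim1$ and $\int_1^2|F|^{-1/2}\lesssim\log(2+|\operatorname{disc}F|^{-1})$. This follows by compactness. Near a polynomial without a double root in $[1,2]$ we have $|F|+|F'|\gtrsim1$ on $[1,2]$, which gives the first alternative. Near a polynomial with such a root, completing the square gives the second.

Apply this to $F(t)=G(\ell t)/N_\ell$, where
\[
N_\ell=|\eps|+|\beta|\ell+|E|\ell^2\gtrsim|\eps|+\ell^2
\]
because $|\beta|+2|E|\ge1$. A block of the first kind contributes $O(\ell^{-1/2}(|\eps|+\ell^2)^{-1/2})$. The sum over $\ell\ge c_1m$ is $O(m^{-1})$.

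For a block of the second kind, $|\eps|\sim|\beta|\ell\sim|E|\ell^2\sim N_\ell$. Hence $\ell^2\lesssim|\eps|\lesssim(1+|\eps|)\ell^2$, so $\ell\sim m^{1/2}$ and there are $O(1)$ such blocks. Also $|\operatorname{disc}F|\sim|D|/\beta^2\gtrsim |D|(1+|\eps|)^{-2}$. Each of them contributes at most a constant times
\[
m^{-1/4}|\eps|^{-1/2}\log\big(2+(1+|\eps|)^2|D|^{-1}\big)\lesssim m^{-3/4}\log(2+|D|^{-1}).
\]
This proves~\eqref{timeest}. If $C_1$ is large, no block with $\ell\ge y\ge C_1|\eps|^{1/2}$ is of the second kind. Summing $\ell^{-1}+\ell^{-3/2}$ over these blocks gives the last assertion.
\end{proof}

\begin{prop}\label{types}
There is $C_0\geq1$ such that, for large $\tau$, every ray is of one of the following types.
\begin{enumerate}
\item[(A)] $|\eps|\le C_0/\tau$.
\item[(B)] $\eps>C_0/\tau$, the ray is initially outgoing, $\zeta_0\le x_0\lesssim\tau^{-1}$ and $|p_0|\gtrsim\eps\tau^2$.
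\item[(C)] $|\eps|>C_0/\tau$ and $|D|\le\exp(-c\tau m^{3/4})$.
\end{enumerate}
The rays of type (C) contribute $O(\exp(-c'\tau^{1/4}))$. Here $c,c'>0$ are constants.
\end{prop}
\begin{proof}
If (A) fails and $C_0$ is large, the term $m^{-1}$ in~\eqref{timeest} can be absorbed on the left. One of the other two terms is then $\gtrsim\tau$. This gives (C) or, by~\eqref{sizes}, (B). In case (C) we have $\tau m^{3/4}\ge\tau^{1/4}$, and we apply Lemmas~\ref{sublevel} and~\ref{basic}(b).
\end{proof}

If $z\in\Hp$, then $\zeta_1=2\eps$, so rays of type (B) have $B\lesssim(\tau m)^{-2}$. Consequently
\begin{equation}\label{tail}
\int_{\text{(B)},\ \eps\ge N/\tau}B^{n+2}d\sigma\lesssim N^{-2}\tau^{-2}\qquad\text{for }z\in\Hp,\quad 1\le N\le\tau .
\end{equation}

\section{Decay in the polar region}\label{secpolar}
In this section we prove Theorem~\ref{polar}.

\subsection{Upper bounds}
Let $b\le-\eta$ and $\eps_*=\eta^2/(64C_1^2)$. If $|\eps|\le\eps_*$, then $\beta\le-\eta/2$ by~\eqref{beta}, and $|E|\le2$. Therefore $D\ge\eta^2/8$, and
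\[
G\le\eps-\eta x/4,\qquad G'<0\qquad\text{for }0\le x<\eta/8 .
\]
Such a ray either stays in $\{x\ge\eta/8\}$, or has $\eps>0$ and stays in $\{x\le4\eps/\eta\}$. For large $\tau$, the last part of Lemma~\ref{time} excludes the first possibility.

It follows that every ray of type (A) or (B) has $\eps>0$ and $x\lesssim\eps$ throughout; this is trivial when $\eps>\eps_*$. Hence $P\sim\eps$ along the ray. Both types have $x_0\lesssim\tau^{-1}$.

\paragraph{Case 1: the ray is outgoing at $z$.} It is then outgoing throughout. For type (A) this holds because $G'<0$ excludes a local minimum of $x$, and for type (B) it follows from Lemma~\ref{basic}(a). By~\eqref{sizes}, $B\sim(x_0/x_1)^2\lesssim(1+\tau x_1)^{-2}$. Since $\zeta_1\le x_1$, these rays contribute $O(x_1^2(1+\tau x_1)^{-2n-4})$.

\paragraph{Case 2: the ray is ingoing at $z$.} Now $\zeta_1\sim\eps\gtrsim x_1$ and $|p_1|\sim\eps+\eps^{-1}$. Thus $B\lesssim1$ for type (A) and $B\lesssim(\tau m)^{-2}$ for type (B). The contribution is at most a constant times
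\[
\int_{cx_1}^\infty(1+\tau\zeta)^{-2n-4}\,\zeta\,d\zeta+\tau^{-2n-4}.
\]

Both contributions are $O(\tau^{-2}(1+\tau x_1)^{-2n-2})$, which proves~\eqref{polarest}. If $f_0$ vanishes near $x=0$, only type (C) matters at late times. It has $|\eps|>\eps_*$, since otherwise $D\geq\eta^2/8$. So $|D|\le e^{-c\tau}$, and Lemmas~\ref{sublevel} and~\ref{basic}(b) give exponential decay.

\subsection{Lower bounds}
By~\eqref{sizes}, $|\eps|/|p_0|\lesssim P_0\zeta_0=\frac12(\zeta_0^2+x_0^2)$. So for large $\tau$, rays with $x_0+\zeta_0\lesssim\tau^{-1}$ are admissible in~\eqref{lower} with $y=0$.

If $x_1\le c_0/(2\tau)$, the rays with $\zeta_1\le c_0/(2\tau)$ contribute $\gtrsim\tau^{-2}$ by Lemma~\ref{basic}(c).

If $x_1>c_0/(2\tau)$, take the directions with $\zeta_1\le cx_1$, for a small constant $c$. They are outgoing and have $P_1\ge x_1/(2c)$. By~\eqref{EP}, $G\sim P\sim\eps$ on $[0,x_1]$. Thus they are outgoing throughout, with $d\tau/dx\sim x^{-2}$. This gives $x_0^{-1}-x_1^{-1}\sim\tau$ and $B\sim(1+\tau x_1)^{-2}$. Their contribution is
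\[
\sim x_1^2(1+\tau x_1)^{-2n-4}\sim\tau^{-2}(1+\tau x_1)^{-2n-2}.
\]
This completes the proof of Theorem~\ref{polar}.\qed

\section{Growth and decay in the equatorial region}\label{seceq}

\subsection{The angular motion}
Fix the spatial position of $z$ and the angle $\alpha$, and let $\lambda=0$ at $z$. The angular motion enters $\dot\tau$ only through $h$.

\begin{lem}\label{angular}
For $|\eps|\le1$ we have $|\partial_\eps h(\lambda)|\lesssim1+|\lambda|$. If $E\ge\frac14$ and $|\eps|\le\frac14$, then $0\le h\le1$.
\end{lem}
\begin{proof}
Let $u$ be the cosine of the polar angle along the geodesic. By~\eqref{Ph}, $h=(1+a^2u^2)E-\eps$, which gives the second claim. The angular equations and $a(L-aE)=E-\eps$ give
\[
\dot u^2=1-u^2-\big(L-aE(1-u^2)\big)^2,\qquad \ddot u=-\nu^2u-2a^2E^2u^3,
\]
where $\nu^2=1+2E(E-\eps)\ge\frac12$. The initial values $u(0)=\cos\theta$ and $\dot u(0)=-\sin\theta\sin\alpha$ do not depend on $\eps$.

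The map $U(u)=u\sqrt{\nu^2+a^2E^2u^2}$ is a diffeomorphism of $\mathbb R$ with $U'\ge\nu$, and $Z=\dot u+iU(u)$ satisfies $\dot Z=iU'(u)Z$. Hence
\[
u=\tilde u(\psi,\eps):=U^{-1}\big(\operatorname{Im}(Z(0)e^{i\psi})\big),\qquad \lambda=\int_0^\psi\frac{d\psi'}{U'(\tilde u(\psi',\eps))}.
\]
The function $\tilde u$ and the positive integrand are smooth and periodic in the phase, and their parameters range over a compact set. Differentiating at fixed $\lambda$ gives $|\partial_\eps\psi|\lesssim|\psi|\lesssim|\lambda|$. So $|\partial_\eps u|\lesssim1+|\lambda|$.
\end{proof}

\subsection{Monotonicity of the travel time}
Let $\eps_\sharp\in(0,\frac14]$ be a small constant. Suppose $|\eps|\le\eps_\sharp$, $E\ge\frac14$ and $0<y\le X$. We call the pair $(\eps,y)$
\begin{itemize}
\item \emph{plunging} if $x_1=0$, $0<\eps\le y$ and $G>0$ on $[0,\infty)$;
\item \emph{reflected} if $x_1>0$, $D>0$ and the larger root $x_+$ of $G$ satisfies $0<x_+\le\min(\eps_\sharp,y/2,x_1/2)$. In this case we take the geodesic which is outgoing at $z$.
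\end{itemize}
Both $E$ and $G(x)$ increase with $\eps$. So for fixed $y$, each definition describes an interval of values of $\eps$.

Let $\T(\eps,y)$ and $\Lambda(\eps,y)$ be the increments of $\tau$ and $\lambda$ from the ingoing passage through $x=y$ to $z$. Then
\begin{equation}\label{dy}
\partial_y\T\sim|p|/\sqrt{R(y)},
\end{equation}
with $p$ evaluated at that passage. By Lemma~\ref{angular},
\begin{equation}\label{dh}
\partial_\eps\int_{-\Lambda}^0h\,d\lambda=h_*\,\partial_\eps\Lambda+O(\Lambda+\Lambda^2),\qquad h_*=h(-\Lambda)\in[0,1].
\end{equation}
The first estimate in each of the next two lemmas needs no lower bound on $|D|$.

\begin{lem}\label{plunge}
If $\eps_\sharp$ is small, plunging pairs satisfy $-\partial_\eps\T\gtrsim\eps^{-2}$. Moreover, if $x_1=0$, $0<\eps\le\min(\eps_\sharp,y)$ and $\beta\ge-\frac12\sqrt\eps$, then the pair is plunging, $\T\sim\eps^{-1}$ and $-\partial_\eps\T\sim\eps^{-2}$.
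\end{lem}
\begin{proof}
Here $\xi=(P-\sqrt R)/x^2$, $\zeta=P+\sqrt R$, and
\[
\T=\int_0^y\frac{A\xi+\zeta/2}{\sqrt R}\,dx+\int_{-\Lambda}^0h\,d\lambda,\qquad \Lambda=\int_0^y\frac{dx}{\sqrt R}.
\]
The derivatives in $P$ of $\xi/\sqrt R$, $\zeta/\sqrt R$ and $1/\sqrt R$ are $-R^{-3/2}$, $-x^2R^{-3/2}$ and $-PR^{-3/2}$. By~\eqref{dh},
\[
-\partial_\eps\T=\int_0^y\kappa\,(r^2+a^2+h_*P)\,R^{-3/2}dx+O(\Lambda+\Lambda^2).
\]
The integral is comparable to $J=\int_0^yR^{-3/2}dx$. Since $R\lesssim\eps^2$ on $[0,\eps]$, we have $J\gtrsim\eps^{-2}$. H\"older's inequality gives $\Lambda\lesssim J^{1/3}$. For small $\eps_\sharp$ the error is therefore absorbed, and $-\partial_\eps\T\sim J$.

If $\beta\ge-\frac12\sqrt\eps$, then $E\ge\frac14$ and $G\ge\eps-\sqrt{E\eps}\,x+Ex^2\ge\eps/2$. So the pair is plunging and $R\gtrsim\eps(\eps+x)$. This gives $J\lesssim\eps^{-2}$. By~\eqref{sizes} it also gives $\T\sim\int_0^y(\eps+x)^{-1}R^{-1/2}dx\lesssim\eps^{-1}$. The interval $[0,\eps]$ alone gives $\T\gtrsim\eps^{-1}$.
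\end{proof}

\begin{lem}\label{reflect}
If $\eps_\sharp$ is small, reflected pairs satisfy $\partial_\eps\T\gtrsim\T^2$. If in addition $D$ is bounded below by a positive constant, then $\T\sim x_+^{-1}$ and $\partial_\eps\T\sim x_+^{-2}$.
\end{lem}
\begin{proof}
Insert $\xi=(P+\dot x)/x^2$ and $\zeta=P-\dot x$ in~\eqref{ham}. This gives
\[
\T=\sum_{Y=y,\,x_1}\int_{x_+}^YI\,dx+\int_{-\Lambda}^0h\,d\lambda+\int_y^{x_1}\Big(\frac A{x^2}-\frac12\Big)dx,\qquad I=\frac{(r^2+a^2)(G+x)}{x^2\sqrt{G(G+2x)}} .
\]
The last integral does not depend on $\eps$. Also $\Lambda=\sum_Y\int_{x_+}^YR^{-1/2}dx$ and $R^{-1/2}\le xI$. Put $\dd=\sqrt D$, which is at most $1$ by~\eqref{disc}. With $x=x_++s$ we have $G=s(\dd+Es)$.

\paragraph{Step 1: Size of the integrals.} Let $Q=\int_{x_+}^{2x_+}I\,dx$. We have $x^2I\sim(1+x/G)^{1/2}$, and $x/G=(1+x_+/s)/(\dd+Es)$ decreases in $s$. Hence
\[
x_+^{-1}\lesssim Q\lesssim x_+^{-1}\dd^{-1/2},\qquad x^2I\lesssim x_+Q\quad\text{for }x\ge2x_+ .
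\]
For $2x_+\le Y\le X$ it follows that $\int_{x_+}^YI\,dx\sim Q$ and $\int_{x_+}^YI\,dx/x\sim Q/x_+$. By~\eqref{sizes}, $d\tau/|dx|\lesssim I$, with comparability on the outgoing piece. So $\T\sim Q$. Finally $\Lambda\lesssim x_+Q\log(X/x_+)$, and therefore $\Lambda+\Lambda^2\lesssim Q/\dd$.

\paragraph{Step 2: Differentiation at fixed $s$.} We have $\partial_\eps x=\partial_\eps x_+=-\kappa(x_+)/\dd$. By~\eqref{disc}, $-C\le\partial_\eps D\le0$. Differentiating $G=s(\dd+Es)$ thus gives
\[
-C\dd^{-2}\le\partial_\eps G/G\le C .
\]
Regard $I$ and $R$ as functions of the independent variables $(x,G)$. With $\vartheta=x^2/((G+x)(G+2x))\in[0,\frac12]$,
\begin{gather*}
G\,\partial_G\log I=-\vartheta,\qquad x\,\partial_x\log I=\frac{2rx}{r^2+a^2}-2+\vartheta\in\big[-2,\,2x-\tfrac32\big],\\
G\,\partial_G\log R^{-1/2}\in[-1,0],\qquad x\,\partial_x\log R^{-1/2}\in[-\tfrac12,0].
\end{gather*}
Consequently, at fixed $s$,
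\[
\partial_\eps I\ge\dd^{-1}(x^{-1}-C)\,I,\qquad \partial_\eps R^{-1/2}\ge-CR^{-1/2}.
\]
The same formulas justify differentiation under the integrals in $s$. The upper limits $Y-x_+$ increase with $\eps$, so the boundary terms are non-negative. By~\eqref{dh} and Step~1, for small $\eps_\sharp$,
\[
\partial_\eps\T\ge\frac Q\dd\Big(\frac c{x_+}-C\Big)\gtrsim\frac Q{\dd\,x_+}\gtrsim Q^2\sim\T^2 .
\]
If $\dd\gtrsim1$, then $Q\sim x_+^{-1}$ and $|\partial_\eps I|+|\partial_\eps R^{-1/2}|\lesssim I/x$. The boundary terms are $O(I(Y))=O(Q/x_+)$. Hence also $\partial_\eps\T\lesssim x_+^{-2}$.
\end{proof}

\subsection{Upper bounds}
\begin{prop}\label{key}
Let $x_1=0$ or $\delta\le x_1\le X$, and let $\tau$ be large. Uniformly in $\alpha$, and for each sign of $\dot x_1$,
\[
\int_{\text{\rm(A)}}|p_0|^{-2}\,d\eps\lesssim\tau^{-2}.
\]
If $x_1\ge\delta$, rays of type (A) also satisfy $R(x_1)\sim1$.
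\end{prop}
\begin{proof}
Let $y_\tau=C_1(C_0/\tau)^{1/2}$, so that $|\eps|\le y_\tau^2$. Suppose a ray of type (A) passes through $x=y_\tau$. Then $G(y_\tau)\ge0$ gives $\beta\ge-3y_\tau$. Hence
\begin{equation}\label{far}
E\ge\tfrac14,\qquad G(x)\ge x^2/11\quad\text{for }x\ge20y_\tau .
\end{equation}
By Lemma~\ref{time}, a ray of type (A) spends only time $O(\tau^{3/4})$ in $\{x\ge y_\tau\}$, so it visits $\{x<y_\tau\}$. Thus~\eqref{far} holds whenever $x_1\ge\delta$ or $x_0>20y_\tau$. This proves the last assertion.

By~\eqref{sizes}, $|p_0|^{-1}\lesssim\tau^{-1}+x_0$. Rays with $x_0\le20y_\tau$ have $|p_0|^{-2}\lesssim\tau^{-1}$, and $\eps$ ranges over an interval of length $2C_0/\tau$. They satisfy the required bound.

Let $x_0>20y_\tau$. If $x_1=0$, then $\eps>0$, $G\ge0$ on $[0,x_0]$, and $G>0$ beyond $20y_\tau$. Since $D\ne0$, the pair $(\eps,x_0)$ is plunging. If $x_1\ge\delta$, the ray has a minimum $x_+<y_\tau$, and the pair is reflected. In either case $\T(\eps,x_0(\eps))=\tau$, and $|\partial_\eps\T|\gtrsim\tau^2$ by Lemmas~\ref{plunge} and~\ref{reflect}.

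For each $y$, the function $\T(\cdot,y)$ is strictly monotone on an interval. So $\eps\mapsto x_0$ is injective, and~\eqref{dy} gives $|d\eps|\lesssim\tau^{-2}|p_0|R(x_0)^{-1/2}|dx_0|$. Since $|p_0|^{-1}\lesssim x_0$ and $R(x_0)\gtrsim x_0^3$, the integral over these rays is at most a constant times
\[
\tau^{-2}\int_0^Xx_0^{-1/2}\,dx_0\lesssim\tau^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of~\eqref{extest}]
Here $|p_1|\sim1+|\eps|$. Rays of type (B) have $B\lesssim\tau^{-1}$ and contribute $O(\tau^{-2})$. For type (A), \eqref{sigma} and $|p_0|\ge2$ give $B^{n+2}d\sigma\lesssim|p_0|^{-2}|d\eps|\,d\alpha$, and Proposition~\ref{key} applies. Type (C) is negligible.
\end{proof}

\begin{proof}[Proof of~\eqref{horest}]
Put $\alpha_*=(b_++\tau^{-1/2})^{1/2}$. Types (B) and (C) contribute $O(\tau^{-2})$ by~\eqref{tail} and Proposition~\ref{types}. So do the rays with $\zeta_1=2\eps\le c_0/\tau$, by Lemma~\ref{basic}(c). The remaining rays are of type (A) with $\eps\sim\tau^{-1}$. For them
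\begin{equation}\label{density}
B^{n+2}d\sigma\sim\tau^{n+1}|p_0|^{-n-2}\,d\eps\,d\alpha .
\end{equation}
By Proposition~\ref{key}, those with $|\alpha|\le C\alpha_*$ contribute $O(\tau^{n-1}\alpha_*)$.

By~\eqref{beta}, $\beta\le b_+-\alpha^2/10+2\eps$. If $|\alpha|\ge C\alpha_*$ with $C$ large, then $\beta\le-\alpha^2/20$ and $\beta^2>8\eps$. Thus
\[
G(2\eps/|\beta|)=-\eps+4E\eps^2/\beta^2<0,
\]
and the ray is confined to $x\lesssim\eps/\alpha^2$. Hence $|p_0|^{-1}\lesssim(\tau\alpha^2)^{-1}$. These rays contribute $O(\tau^{n-2}\alpha_*^{-3})$, which is $O(\tau^{n-1}\alpha_*)$ since $\alpha_*^4\ge\tau^{-1}$.
\end{proof}

\subsection{Lower bounds}
Assume $(\mathrm P_y)$ with $y>0$, and let $y'\in[y,y+c_*]$. We choose first a large constant $N$, then a small constant $c$, and then take $\tau$ large.

\paragraph{On the horizon, with $b\ge0$.} Take $|\alpha|\le c\alpha_*$ and $N^{-1}\le\tau\eps\le N$. Since $b\le1$,
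\[
\beta\ge b-\alpha^2\ge-c^2\tau^{-1/2}\ge-\tfrac12\sqrt\eps .
\]
So the second part of Lemma~\ref{plunge} applies to $(\eps,y')$.

\paragraph{Off the horizon, with $b\ge\eta$.} Take $|\alpha|\le c$ and $N^{-1}\le-\tau\eps\le N$. Then $\beta\ge\eta/2$, $D\ge\beta^2$ and $x_+\sim|\eps|$. So the second part of Lemma~\ref{reflect} applies to $(\eps,y')$.

\medskip
In both cases $\T\sim|\eps|^{-1}$ and $|\partial_\eps\T|\sim\eps^{-2}$, with constants independent of $N$. For large $N$, the equation $\T(\eps,y')=\tau$ therefore has a unique solution $\eps(y')$ in the stated range. The corresponding ray has $x_0=y'$, $|p_0|\sim1$ and $R(x_0)\sim1$. It is admissible in~\eqref{lower}, as $\eps=O(\tau^{-1})$.

By~\eqref{dy}, $|d\eps/dy'|\sim\tau^{-2}$. So for each $\alpha$ these rays fill an $\eps$-interval of length $\sim\tau^{-2}$. On the horizon, \eqref{density} gives $\Mo_n\gtrsim\tau^{n-1}\alpha_*$. Off the horizon, $B\sim1$ and $d\sigma\sim|d\eps|\,d\alpha$, so $\Mo_n\gtrsim\tau^{-2}$. This completes the proof of Theorem~\ref{equatorial}.\qed

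\section{Transversal derivatives on extremal Reissner--Nordstr\"om}\label{secder}
We now prove Theorem~\ref{derivs}. Let $a=0$. On $\{\xi>0\}\subset\mathcal P$ we use the coordinates $(\tau,x,\omega,w,\xi)$, where $w=q/\xi\in T_\omega^*\sph$ and $k$ is not normalised. They are regular at the generators $x=w=0$, and $|w|$ is the normalised value of $\zeta$. Put $V=A+|w|^2/2$. Then $p^\tau=\xi V/r^2$ and $d\mu=r^{-2}\xi\,d\xi\,d^2w$. By~\eqref{ham} and $2r^2E=\xi(x^2+|w|^2)$, the flow is
\begin{equation}\label{flow}
\frac{dx}{d\tau}=\frac{x^2-|w|^2}{2V},\qquad \frac{d\omega}{d\tau}=\frac wV,\qquad \frac{\nabla w}{d\tau}=\gamma w,\qquad \frac{d\xi}{d\tau}=-\gamma\xi,
\end{equation}
where $\nabla$ is the connection of $\sph$ and $\gamma=V^{-1}\big(x-(x^2+|w|^2)/r\big)$. Integrating in $\xi$ first,
\begin{equation}\label{wrep}
\Mo_n=r^{-2n-2}\int V^n\Big(\frac{\xi_1}{\xi_0}\Big)^{n+2}F_0(x_0,\omega_0,w_0)\,d^2w,\qquad F_0=\int_0^\infty f_0\,\xi^{n+1}d\xi .
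\end{equation}
The function $F_0$ is smooth, and $F_0(0,\omega,0)=H_n(\omega)$.

Let $\chi$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Fix $N>C_0$ and let $\tau\ge N$. We split $\Mo_n=\Mo^{\rm in}+\Mo^{\rm out}$ by inserting $\chi(\tau|w|/N)$ and $1-\chi(\tau|w|/N)$ in~\eqref{wrep}.

\paragraph{Step 1: The limit of the inner part.}
Let $\tau$ be the time of $z$. Write $x=\tilde x/\tau$ and $w=\tilde w/\tau$, and write the time along the geodesic as $s\tau$ with $s\in[0,1]$. The system~\eqref{flow} then depends smoothly on the parameter $1/\tau$, up to and including $1/\tau=0$. At that value it reads
\[
\frac{d\tilde x}{ds}=\frac{\tilde x^2-|\tilde w|^2}2,\qquad \frac{d\omega}{ds}=\tilde w,\qquad\frac{\nabla\tilde w}{ds}=\tilde x\tilde w,\qquad\frac{d\xi}{ds}=-\tilde x\xi .
\]
So $W=\tilde x+i|\tilde w|$ satisfies $dW/ds=W^2/2$. For $\operatorname{Re}W_1\ge0$ the solution exists on $[0,1]$, and
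\[
W(s)=\frac{W_1}{1+(1-s)W_1/2},\qquad \int_0^1W\,ds=2\log(1+W_1/2).
\]
Hence $\xi_1/\xi_0=|1+W_1/2|^{-2}$. The point $\omega_0$ lies at distance $\psi=2\arg(1+W_1/2)\in[0,\pi)$ from $\omega$, along the great circle with direction $-\tilde w$.

The cutoff confines $\tilde w$ to a compact set. By smooth dependence of solutions on data and parameters, $\tau^2\Mo^{\rm in}(\tau,\tilde x/\tau,\omega)$ converges in $C^\infty([0,1]\times\sph)$, as $\tau\to\infty$, to
\[
\Phi_N(\tilde x,\omega)=\int\chi(|\tilde w|/N)\,|1+W_1/2|^{-2n-4}H_n(\omega_0)\,d^2\tilde w .
\]
Every $\tilde x$-derivative of the integrand is $O((1+|\tilde w|)^{-2n-4})$. So $\partial_{\tilde x}^j\Phi_N\to\partial_{\tilde x}^j\Phi$ uniformly as $N\to\infty$, where $\Phi$ is the integral without the cutoff.

To compute $\Phi$, put $\varrho=1+\tilde x/2$. Then $|\tilde w|=2\varrho\tan(\psi/2)$, $|1+W_1/2|=\varrho/\cos(\psi/2)$ and $d^2\tilde w=\varrho^2\cos^{-4}(\psi/2)\,d\omega_0$. Since $\cos^2(\psi/2)=(1+\omega\cdot\omega_0)/2$,
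\begin{equation}\label{profile}
\Phi(\tilde x,\omega)=(1+\tilde x/2)^{-2n-2}\,\mathcal A_n(\omega).
\end{equation}

\paragraph{Step 2: Exchanging radial derivatives in the outer part.}
For $x<N/\tau$, all momenta in $\Mo^{\rm out}$ are strictly ingoing. We use the coordinates $(\tau,x,\eps,\omega,q)$ on them. Here $\eps$, and also $\zeta$, $R$ and $\dot\tau$, denote the values normalised to $k=1$:
\[
R=r^4\eps^2-x^2,\qquad \zeta=r^2\eps+\sqrt R,\qquad \dot\tau=A/\zeta+\zeta/2 .
\]
Let $S$ be the generator of the unit-speed geodesic flow in the variables $(\omega,q)$. Then
\[
\Mo^{\rm out}=\int\Psi\,k^nf\,d^2q\,d\eps,\qquad \Psi=\big(1-\chi(\tau\zeta/N)\big)\frac{(\dot\tau/r^2)^n}{\sqrt R},
\]
and the Vlasov equation reads
\begin{equation}\label{vlasov}
\partial_xf=\frac{\dot\tau}{\sqrt R}\,\partial_\tau f+\frac1{\sqrt R}\,Sf .
\end{equation}
Write $\sqrt R=\eps(r^4-x^2/\eps^2)^{1/2}$. This shows that at $x=0$ each $x$-derivative of $\Psi$, or of a coefficient in~\eqref{vlasov}, costs at most a factor $Cm^{-1}$, with $C$ independent of $N$. The two coefficients are $O(m^{-2})$ and $O(m^{-1})$. They depend only on $(x,\eps)$, and $\partial_x,\partial_\tau,S$ commute. Iterating~\eqref{vlasov} therefore gives, at $x=0$,
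\begin{equation}\label{outer}
|\partial_x^j\Mo^{\rm out}|\lesssim\sum_{i+l\le j}\int_{\eps\ge N/\tau}m^{-j-i}\,(p^\tau)^n\,|\partial_\tau^iS^lf|\,d\mu .
\end{equation}
Differentiation under the integral is legitimate at fixed $\tau$. Indeed $m$ is bounded below and $k(1+\eps)$ is bounded on the support, and the functions $\partial_\tau^iS^lf$ are bounded by the next step.

\paragraph{Step 3: Bounds for the Killing derivatives.}
Let $\Omega_1,\Omega_2,\Omega_3$ be the lifted rotation fields and $L_1,L_2,L_3$ the angular momenta. Then $S=\sum_\iota (L_\iota/k)\Omega_\iota$, with $|L_\iota|\le k$ and $S(L_\iota/k)=0$. So
\[
|\partial_\tau^iS^lf|\lesssim\sum_{|\mathbf I|=l}|\partial_\tau^i\Omega^{\mathbf I}f| .
\]
Each $\partial_\tau^i\Omega^{\mathbf I}f$ solves the Vlasov equation. Its data are $(-\mathcal Y)^i\Omega^{\mathbf I}f_0$, where $\partial_\tau+\mathcal Y$ generates the geodesic flow parametrised by $\tau$. These data satisfy Assumption~\ref{ass}, because $\mathcal Y$ is smooth and commutes with dilations of $p$.

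By~\eqref{flow}, the $\partial_\omega$ and $\xi\partial_\xi$ components of $\mathcal Y$ vanish at $x=w=0$, and the $\partial_x$ and $\partial_w$ components vanish to second order. So $\mathcal Y$ raises the order of vanishing at the generators by one, and near them
\[
|\mathcal Y^i\Omega^{\mathbf I}f_0|\lesssim(x+|w|)^i .
\]
Along rays of type (B) we conclude that $|\partial_\tau^iS^lf|\lesssim\tau^{-i}$.

\paragraph{Step 4: Conclusion.}
In~\eqref{outer} we have $m^{-1}\le\tau$, and every ray is of type (B) or (C). Type (C) contributes $O(\tau^{2j}\exp(-c'\tau^{1/4}))$. For type (B), Step~3 gives $m^{-j-i}|\partial_\tau^iS^lf|\lesssim\tau^j$. By~\eqref{rep} and~\eqref{tail},
\[
\limsup_{\tau\to\infty}\ \sup_\omega\ \tau^{2-j}\big|\partial_x^j\Mo^{\rm out}\big|_{x=0}\lesssim N^{-2}.
\]
By Step~1, $\tau^{2-j}\partial_x^j\Mo^{\rm in}|_{x=0}\to\partial_{\tilde x}^j\Phi_N(0,\omega)$ uniformly. Letting $N\to\infty$ and differentiating~\eqref{profile} proves Theorem~\ref{derivs}.\qed

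\end{document}
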